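\documentclass[leqno, a4paper, 12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\ant{{\rm ant}}
\newcommand\red{{\rm red}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\PGL{{\rm PGL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}

\title{Epimorphic subgroups and rational curves\\ on homogeneous spaces}
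\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a subgroup $H$ of an algebraic group $G$ over an arbitrary
field is epimorphic if and only if $G/H$ is rationally connected by
complete rational curves, in a scheme-theoretic sense. Over the complex
numbers, this answers questions of Koll\'ar. As consequences, induction
from an epimorphic subgroup preserves finite-dimensionality in every
characteristic, and a homogeneous space $G/H$ of an affine group over a
perfect field is quasi-affine if and only if it contains no complete
rational curve.
\end{abstract}

\section{Introduction and statement of the results}
\label{sec:intr}

Let $G$ be an algebraic group over a field $k$, that is, a group scheme of
finite type. A subgroup $H \subset G$ is \emph{epimorphic} if two
homomorphisms from $G$ to an algebraic group are equal as soon as they
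agree on $H$. Such subgroups were investigated by Bien and Borel
\cite{BB1, BB2} for smooth connected affine groups over an algebraically
closed field. In general, Brion proved that
\begin{equation}\label{eq:brion}
H \text{ is epimorphic in } G \iff
H \supset G_{\ant} \text{ and } \cO(G/H) = k,
\end{equation}
where $G_{\ant}$ is the smallest normal subgroup with affine quotient
\cite[Thm.~2]{Brion}.

The basic examples are the parabolic subgroups. They are epimorphic for a
geometric reason: the points of $G/H$ are joined by rational curves, and
any morphism from $G/H$ to an algebraic group contracts these curves. Our
aim is to show that \emph{every} epimorphic subgroup is epimorphic for this
reason, although $G/H$ is usually not proper.

Complete rational curves on non-proper homogeneous spaces were studied by
Bien, Borel and Koll\'ar in \cite{BBK}. They constructed such curves for
epimorphic subgroups of a special form; further subgroups of that form
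appear in the recent work \cite{TT}. On the basis of \cite{BBK}, Koll\'ar
asked in \cite[Question 5]{Kollar-N} whether the following conditions are
equivalent for a complex homogeneous space $X = G/H$:
\begin{enumerate}
\item[(a)] $X$ has a projective compactification with boundary of
codimension at least $2$.
\item[(b)] $X$ contains a complete irreducible subvariety which is
\emph{nondegenerate}, i.e., lies in no fiber of $G/H \to G/K$ for
$H \subset K \subsetneq G$.
\item[(c)] No quotient $G/K$ with $H \subset K \subsetneq G$ is
quasi-affine.
\end{enumerate}
He also asked whether the subvariety in (b) can be taken to be a smooth
rational curve \cite[Question 6]{Kollar-N}. Here we take $G$ connected and
affine, so that (c) means that $H$ is epimorphic. One has
(a) $\Rightarrow$ (b) $\Rightarrow$ (c). Counterexamples to Hilbert's
fourteenth problem yield epimorphic subgroups for which $X$ has no
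equivariant compactification as in (a); see \cite{BB2, Avdeev}. So
complete curves have to be found by other means.

By a \emph{rational curve} in a scheme $X$, we mean a $k$-morphism
$\gamma : \bP^1 \to X$, defined on the whole of $\bP^1$. For $X$ smooth,
$\gamma$ is \emph{very free} if $\gamma^* T_X$ is a sum of line bundles of
positive degrees. Our first result decides when such curves exist in the
classical setting.

\begin{theorem}\label{thm:free}
Let $k$ be algebraically closed, $G$ a smooth connected affine algebraic
group and $H$ a smooth subgroup, with Lie algebras $\fg$ and $\fh$. Let
$B = U \rtimes T$ be a Borel subgroup of $H^0$, with unipotent radical $U$
and maximal torus $T$. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $G/H$ contains a very free rational curve.
\item[{\rm (ii)}] $H$ is epimorphic in $G$, and $\fh$ generates the
$G$-module $\fg$.
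\item[{\rm (iii)}] There is a cocharacter $\tau$ of $T$ such that
$\langle \psi, \tau \rangle = 0$ for all characters $\psi$ of $G$, and
$\langle \chi, \tau \rangle > 0$ for all weights $\chi$ of $T$ in
$\bigoplus_{r \geq 1} \big( \Lambda^r (\fg/\fh)^* \big)^U$.
\end{enumerate}
In characteristic $0$, they hold for every epimorphic subgroup
$H \neq G$, and the curve in {\rm (i)} may be chosen to be a closed
immersion.
\end{theorem}

The proof is given in Section \ref{sec:free}, and rests on results about
torsors over $\bP^1$ gathered in Section \ref{sec:aux}. We will see that
very free curves are nondegenerate. Thus, (b) and (c) are equivalent, and
Koll\'ar's second question has a positive answer. Also, in characteristic
$0$, condition (iii) is a test for epimorphicity by finitely many linear
inequalities; a different criterion, for reductive $G$, is due to Petukhov
\cite{Petukhov}.

In positive characteristic, very free curves may not exist (Example
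\ref{ex:insep}), and $X = G/H$ may even be non-reduced. Our main result
covers these cases too. To state it, denote by $x_0 \in X(k)$ the base
point. A rational curve $\gamma$ is \emph{generating} if $\gamma(0) = x_0$
and $\gamma$ factors through $K/H$ for no subgroup $K$ with
$H \subset K \subsetneq G$. A \emph{family of rational curves} is a
morphism $f : \bP^1 \times S \to X$, where $S$ is an affine scheme of
finite type. It has evaluation maps
\[ f^{(n)} : (\bP^1)^n \times S \longrightarrow X^n, \quad
(t_1, \ldots, t_n, s) \longmapsto (f(t_1,s), \ldots, f(t_n,s)). \]

\begin{theorem}\label{thm:main}
Let $G$ be an algebraic group over an arbitrary field $k$, let $H$ be a
subgroup, and $X = G/H$. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $H$ is epimorphic in $G$.
\item[{\rm (ii)}] $X$ is rationally connected: there is a family of
rational curves $f$ such that $f^{(2)}$ is schematically dominant.
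\item[{\rm (iii)}] For any $n \geq 1$, there is a family of rational curves
$f$ which is constant with value $x_0$ on $\{ 0 \} \times S$, and such that
$f^{(n)}$ is surjective and schematically dominant.
\end{enumerate}
If $k$ is perfect, they are also equivalent to:
\begin{enumerate}
\item[{\rm (iv)}] $X$ contains a generating rational curve, defined over
$k$.
\end{enumerate}
\end{theorem}

We prove this in Section \ref{sec:main}, after some reductions in Section
\ref{sec:red}. The assumption on $k$ in (iv) is optimal: the implication
(i) $\Rightarrow$ (iv) fails over every imperfect field (Example
\ref{ex:imp}).

Theorem \ref{thm:main} upgrades the condition on regular functions in
(\ref{eq:brion}) to a finiteness property of all vector bundles. For
induced modules, this property was considered in \cite{BB2, BBK}, and
obtained there under additional assumptions on the epimorphic subgroup.

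\begin{corollary}\label{cor:finite}
Let $G$ be an algebraic group, $H$ a subgroup, and $X = G/H$.
\begin{enumerate}
\item[{\rm (i)}] If $H$ is epimorphic, then $H^0(X,\cF)$ is
finite-dimensional for any vector bundle $\cF$ on $X$. Moreover,
$\dim H^0(X, \cF \otimes \cL^j) = O(j^{\dim X})$ as $j \to \infty$, for
any line bundle $\cL$.
\item[{\rm (ii)}] The module $\Ind_H^G(M) = (\cO(G) \otimes M)^H$ is
finite-dimensional for all finite-dimensional $H$-modules $M$ if and only
if $\cO(X)$ is finite-dimensional.
\end{enumerate}
\end{corollary}

It also shows that rational curves account for the fibers of the
affinization map of a homogeneous space:

\begin{corollary}\label{cor:qaff}
Let $G$ be an affine algebraic group over a perfect field $k$, let $H$ be a
subgroup, and $X = G/H$.
\begin{enumerate}
\item[{\rm (i)}] $X$ is quasi-affine if and only if every $k$-morphism
$\bP^1 \to X$ is constant.
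\item[{\rm (ii)}] If $k$ is algebraically closed, a finite subset of $X(k)$
lies in the image of a rational curve if and only if all regular functions
on $X$ are constant on it.
\end{enumerate}
\end{corollary}

Both corollaries are derived in Section \ref{sec:cor}, which ends with the
two examples.

Our curves are obtained as reductions to $H$ of the trivial $G$-torsor over
$\bP^1$. We first build a $B$-torsor for which the bundle associated with
$\fg/\fh$ is ample, and then deform the induced $G$-torsor to the trivial
one. Deforming unobstructed reductions is a method of Drinfeld and Simpson
\cite{DS}, for Borel subgroups of reductive groups. The key step, Lemma
\ref{lem:neg}, is valid in all characteristics. It is inspired by the
Grauert--M\"ulich theorem \cite{GM} and by non-divergence estimates in
homogeneous dynamics \cite{KM}; cocharacters like $\tau$ occur in the work
of Shah and Weiss on real epimorphic subgroups \cite{SW}.

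\medskip

\noindent
{\bf Notation and conventions}.
Standard facts on algebraic groups are taken from \cite{Borel} and
\cite{DG}. Subgroups are $k$-subgroup schemes. We cover $\bP^1$ by
$\bA^1 = \Spec k[t]$ and $\bA^1_\infty = \Spec k[t^{-1}]$. A morphism is
schematically dominant if its scheme-theoretic image is the whole target.
For schemes of finite type over $k$, this property is preserved by
products and by flat base change.

Besides (\ref{eq:brion}), we use the following results of
\cite[Thm.~1, Cor.~3, Thm.~4, Thm.~5]{Brion}.
\begin{enumerate}
\item[(B1)] Epimorphicity is insensitive to field extensions. For $G$
affine, $H$ is epimorphic if and only if $V^H = V^G$ for all
finite-dimensional $G$-modules $V$.
\item[(B2)] For $G$ smooth and $k$ algebraically closed, $H$ is epimorphic
if and only if $H_{\red}$ is. In that case $H^0_{\red}$ is epimorphic in
$G^0$.
\item[(B3)] For $G$ affine, there is a largest subgroup $L$ in which $H$ is
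epimorphic; we call it the \emph{hull} of $H$. It is the smallest subgroup
containing $H$ such that $G/L$ is quasi-affine, and $\cO(G/L) = \cO(G/H)$.
If $G$ and $H$ are smooth and $H$ is connected, then $L$ is smooth and
connected.
\end{enumerate}

\section{Some auxiliary results}
\label{sec:aux}

In this section, $G$ is a smooth affine algebraic group. For
$b \in G(k[t,t^{-1}])$, we denote by $E(b)$ the $G$-torsor over $\bP^1$
whose local sections are the pairs $(\sigma_0, \sigma_\infty)$ of
$G$-valued functions on the two charts such that
$\sigma_\infty = b \sigma_0$. Putting $g = \sigma_0^{-1}$ and
$a = \sigma_\infty^{-1}$, we see that the trivializations of $E(b)$
correspond to the factorizations
\[ g = ab, \qquad g \in G(k[t]), \quad a \in G(k[t^{-1}]). \]
The same notation will be used in families. The vector bundle associated
with a torsor $E$ and a module $M$ is denoted by $E(M)$.

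We recall a standard fact from deformation theory (see
\cite[\S\S 4, 5]{Grothendieck} and \cite[II.1.7]{Kollar}). Let $Y$ be a
scheme of finite type, and $\pi : Z \to \bP^1 \times Y$ a smooth
quasi-projective morphism with relative tangent bundle $T_\pi$. Then the
sections of $\pi$ over the curves $\bP^1 \times \{ y \}$ are represented by
a $Y$-scheme $\Sec(Z)$, locally of finite type, and
\begin{equation}\label{eq:def}
\Sec(Z) \to Y \text{ is smooth at any } \sigma \text{ such that }
H^1(\bP^1, \sigma^* T_\pi) = 0.
\end{equation}
The next two lemmas are essentially well known.

\begin{lemma}\label{lem:cell}
Let $b : \bG_m \times Y \to G$ be a morphism, with $Y$ of finite type. The
geometric points $y$ such that $E(b_y)$ is trivial are those of an open
subscheme $Y^0 \subset Y$. There are morphisms $g : \bA^1 \times Y^0 \to G$
and $a : \bA^1_\infty \times Y^0 \to G$ such that $g = ab$ and
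$g(0,\cdot) = e$. These conditions determine $g_y$ at any geometric point
$y$ of $Y^0$.
\end{lemma}

\begin{proof}
For any section $\sigma$ of $E(b_y)$, the bundle $\sigma^* T_\pi$ is
trivial. So $\Sec(E(b)) \to Y$ is smooth by (\ref{eq:def}), and its image
$Y^0$ is open. As $G$ is affine, we have $G(\bP^1_A) = G(A)$ for any
$k$-algebra $A$. Hence $\Sec(E(b))$ is a $G$-torsor over $Y^0$. The
equivariant map $\sigma \mapsto \sigma_0(0)$ trivializes this torsor, and
its fiber at $e$ gives $g$ and $a$.
\end{proof}

In the rest of this section, $k$ is algebraically closed.

\begin{lemma}\label{lem:path}
Assume $G$ connected. Let $U \subset G$ be a smooth connected unipotent
subgroup, and $\tau$ a cocharacter of $G$ orthogonal to all characters of
$G$. If $n$ is sufficiently divisible, then for any $u \in U(k[t,t^{-1}])$
there is a morphism $\beta : \bG_m \times \bA^1 \to G$ such that
$\beta(t,0) = e$ and $\beta(t,1) = u(t) \tau(t)^n$.
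\end{lemma}

\begin{proof}
Let $R = k[t,t^{-1}]$. Call $b \in G(R)$ contractible if some element of
$G(R[s])$ specializes to $e$ at $s = 0$ and to $b$ at $s = 1$. The
contractible elements form a subgroup. It contains the $R$-points of any
smooth connected unipotent subgroup, since the latter is an affine space.

Let $\bar G = G/R_u(G)$. For $n$ sufficiently divisible, the image of
$n\tau$ in $\bar G$ is an integral combination of coroots. By a computation
in $\SL_2$, each $\alpha^\vee(t)$ is a product of $R$-points of root
subgroups. So the image of $\tau(t)^n$ in $\bar G(R)$ is contractible. As
$R_u(G)$ is an iterated extension of copies of $\bG_a$, the map
$G(R[s]) \to \bar G(R[s])$ is surjective. Hence $\tau(t)^n$ is the product
of a contractible element and an element of $R_u(G)(R)$, and so is
contractible.
\end{proof}

We now come to the key step.

\begin{lemma}\label{lem:neg}
Let $B = U \rtimes T$ be a smooth connected solvable affine group, $M$ a
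$B$-module of dimension $N \geq 1$, and $\tau$ a cocharacter of $T$. Assume
that $\langle \chi, \tau \rangle > 0$ for all weights $\chi$ of
$(\Lambda^r M)^U$, where $1 \leq r \leq N$. Then for any large $n$, there
exists $u \in U(k[t,t^{-1}])$ such that $E(u \tau^n)(M)$ is a sum of line
bundles of negative degrees.
\end{lemma}

\begin{proof}
Choose an isomorphism of varieties $\theta : \bA^d \to U$ with
$\theta(0) = e$. Let $c$ bound the degrees of the matrix entries of
$\theta(z)^{\pm 1}$ on $M$, as polynomials in $z$. Let $w$ bound
$|\langle \chi, \tau \rangle|$ for the weights $\chi$ of $M$. Fix integers
\[ n > 2cN(N-1), \qquad m > 2Nnw, \]
and distinct points $x_1, \ldots, x_m \in \bA^1(k)$. For
$y = (y_1, \ldots, y_m) \in (k^d)^m$ and $x \in \bP^1(k)$, define
$h_x \in B(k(t))$ by
\[ h_{x_i} = \theta\Big( \frac{y_i}{t - x_i} \Big), \qquad
h_\infty = \tau(t)^n, \qquad h_x = e \ \text{ otherwise}. \]
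Let $E_y$ be the $B$-torsor over $\bP^1$ whose sections near $x$ are the
$\sigma \in B(k(t))$ such that $h_x \sigma \in B(\cO_x)$. Then $E_y(M)$ has
generic fiber $M \otimes k(t)$, and its stalk at $x$ is
$h_x^{-1}(M \otimes \cO_x)$.

Since $B$ is an iterated extension of copies of $\bG_a$ and $\bG_m$, the
torsor $E_y$ is trivial on $\bA^1$ and on $\bA^1_\infty$. So
$E_y \cong E(u \nu)$ for some $u \in U(k[t,t^{-1}])$ and some cocharacter
$\nu$ of $T$. Comparing the degrees of the line bundles associated with
characters, we get $\nu = n \tau$. Thus, it suffices to show that $E_y(M)$
is negative for general $y$.

The bundles $E_y(M)$ form an algebraic family. So there are a dense open
subset $\Omega \subset (k^d)^m$ and integers $d_1 \geq \cdots \geq d_N$
such that $E_y(M) \cong \bigoplus_i \cO(d_i)$ for all $y \in \Omega$. Let
$r$ be the smallest index such that $d_r - d_{r+1} > 2c$, or $r = N$ if
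there is none. Then
\begin{equation}\label{eq:gap}
d_1 \leq d_r + 2c(N-1).
\end{equation}
Let $\cW_y \subset E_y(M)$ be the sum of the first $r$ summands, and
$W_y \subset M \otimes k(t)$ its generic fiber. Put
$\delta = \deg \cW_y = d_1 + \cdots + d_r$. We have
\begin{equation}\label{eq:lower}
\delta \geq \frac{r}{N} \deg E_y(M) \geq - rnw.
\end{equation}

We first claim that \emph{$W_y$ is independent of $y \in \Omega$}. If
$y, y' \in \Omega$ differ only in their $i$th component, then
$E_y(M) \subset E_{y'}(M)(2c\, x_i)$. The resulting map
\[ \cW_y \longrightarrow (E_{y'}(M)/\cW_{y'})(2c\, x_i) \]
vanishes by the choice of $r$, and hence $W_y = W_{y'}$. Now fix
$y \in \Omega$. The $y'$ such that
$(y'_1, \ldots, y'_j, y_{j+1}, \ldots, y_m) \in \Omega$ for all $j$ form an
open neighborhood of $y$. Changing one component at a time, we get
$W_{y'} = W_y$ on that neighborhood. The claim follows, as $\Omega$ is
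irreducible.

So we may choose a generator $v \in \Lambda^r M \otimes k[t]$ of the line
$\Lambda^r W_y$, with coprime coordinates and independent of $y$. For a
vector of rational functions, write $\ord_x$ for the minimum of the orders
of its coordinates; for a vector of polynomials, write $\deg$ for the
maximum of their degrees. Viewing $v$ as a rational section of the line
subbundle $\Lambda^r \cW_y \subset E_y(\Lambda^r M)$, we obtain for any
$y \in \Omega$:
\begin{equation}\label{eq:degree}
\delta = \sum_{i=1}^m \ord_{x_i}(h_{x_i} v) + \ord_\infty(h_\infty v).
\end{equation}
If the $v_\chi$ are the non-zero weight components of $v$, then
\begin{equation}\label{eq:infty}
\ord_\infty(h_\infty v)
= \min_\chi \big( - n \langle \chi, \tau \rangle - \deg v_\chi \big)
\leq rnw - \deg v.
\end{equation}

Next, we claim that \emph{$v$ is fixed by $U$}. Expand
$\theta(z) v = \sum_\alpha z^\alpha v^{(\alpha)}$, where $\alpha$ runs over
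multi-indices; then $\deg v^{(\alpha)} \leq \deg v$. If $v$ is not fixed,
we may choose $\alpha \neq 0$ such that $v^{(\alpha)} \neq 0$. In the
Laurent expansion at $x_i$ of
\[ h_{x_i} v = \sum_{\alpha'} y_i^{\alpha'} (t - x_i)^{-|\alpha'|}
v^{(\alpha')}, \]
consider the coefficient of order $\ord_{x_i} v^{(\alpha)} - |\alpha|$. It
is a polynomial in $y_i$ in which the monomial $y_i^\alpha$ occurs. So
$\ord_{x_i}(h_{x_i} v) \leq \ord_{x_i} v^{(\alpha)} - 1$ for general $y$
and all $i$. Summing up, we get
\[ \sum_{i=1}^m \ord_{x_i}(h_{x_i} v) \leq \deg v^{(\alpha)} - m
\leq \deg v - m. \]
By (\ref{eq:degree}) and (\ref{eq:infty}), this gives
$\delta \leq rnw - m < -rnw$, contradicting (\ref{eq:lower}).

Thus $v \in (\Lambda^r M)^U \otimes k[t]$. Then $h_{x_i} v = v$ has order
$0$ at $x_i$, and all the weights in (\ref{eq:infty}) satisfy
$\langle \chi, \tau \rangle \geq 1$. Hence $\delta \leq -n$, and
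$d_r \leq \delta/r \leq -n/N$. By (\ref{eq:gap}) and the choice of $n$, we
conclude that $d_1 < 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:free}}
\label{sec:free}

We may assume that $H \neq G$. Let $X = G/H$ and
$M = (\fg/\fh)^* \subset \fg^*$.

(i) $\Rightarrow$ (ii): Let $\gamma$ be very free. A $G$-submodule
$\fn \subset \fg$ containing $\fh$ yields a surjection
$T_X \to \cO_X \otimes \fg/\fn$. Since $\gamma^* T_X$ has no non-zero
trivial quotient, we get $\fn = \fg$.

After a translation, we have $\gamma(0) = x_0$. We show that \emph{$\gamma$
is then generating}. If $\gamma$ factors through $K/H$, then it factors
through $K_{\red}/H$, and hence is contracted by the smooth morphism
$q : X \to G/K_{\red}$. So $\gamma^* q^* T_{G/K_{\red}}$ is a trivial
quotient of $\gamma^* T_X$, and $K = G$. Now take for $K$ the hull of $H$.
As $G/K$ is quasi-affine, $\gamma$ factors through $K/H$. Thus $K = G$,
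that is, $H$ is epimorphic.

(ii) $\Rightarrow$ (iii): The subgroup $B$ is epimorphic in $H^0$, and
hence in $G$ by (B2). Let $\chi_1, \ldots, \chi_l$ be the weights in (iii),
and choose $B$-eigenvectors $\omega_i \in \Lambda^{r_i} M$ of weights
$\chi_i$, with $r_i \geq 1$. Assume that no $\tau$ exists. By duality for
rational polyhedral cones, there are integers $n_i \geq 0$, not all zero,
and a character $\psi$ of $G$, such that $\sum_i n_i \chi_i = \psi|_T$.
Then $\bigotimes_i \omega_i^{\otimes n_i}$ is a $B$-fixed vector in the
$G$-module $\bigotimes_i (\Lambda^{r_i} \fg^*)^{\otimes n_i}$ twisted by
$-\psi$. By (B1), it is fixed by $G$. So the line $k \omega_i$ is
$G$-stable whenever $n_i > 0$. For such an $i$, the $\xi \in \fg$ whose
contraction with $\omega_i$ vanishes form a proper $G$-submodule containing
$\fh$, a contradiction.

(iii) $\Rightarrow$ (i): Take $n$ large and sufficiently divisible, $u$ as
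in Lemma \ref{lem:neg}, and then $\beta$ as in Lemma \ref{lem:path}.
Consider the $G$-torsor $E(\beta)$ and the associated bundle with fiber
$X$,
\[ \pi : Z = E(\beta)/H \longrightarrow \bP^1 \times \bA^1. \]
It is smooth. It is also quasi-projective, since $X$ has an equivariant
immersion in the projective space of a $G$-module.

As $\beta(\cdot,1) = u \tau^n$ takes its values in $B$, the point $x_0$
defines a section $\sigma$ of $\pi$ over $\bP^1 \times \{ 1 \}$. The bundle
$\sigma^* T_\pi = E(u \tau^n)(\fg/\fh)$ is dual to $E(u \tau^n)(M)$, and
hence ample. The sections $\sigma'$ with $\sigma'^* T_\pi$ ample are those
with $H^1(\sigma'^* T_\pi(-2)) = 0$. So they form a non-empty open
subscheme of $\Sec(Z)$, which is smooth over $\bA^1$ by (\ref{eq:def}).
Thus, such a section exists over $\bP^1 \times \{ s \}$ for general
$s \in k$.

On the other hand, $\beta(\cdot,0) = e$. By Lemma \ref{lem:cell},
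$E(\beta(\cdot,s))$ is trivial for general $s$. Then
$Z_s \cong \bP^1 \times X$, and our section is the graph of a very free
curve.

\medskip

It remains to prove the last assertion. Assume that $k$ has characteristic
$0$ and $H$ is epimorphic. Then so is $H^0$; hence $H^0$ lies in no proper
normal subgroup. So its conjugates generate $G$, and their Lie algebras
span $\fg$. This gives (ii).

If $\dim X \geq 3$, a general deformation of a very free curve is a closed
immersion: apply \cite[II.3.14]{Kollar} to a smooth compactification of
$X$. If $\dim X \leq 2$ and $X$ is complete, then $X$ is $\bP^1$, $\bP^2$
or $\bP^1 \times \bP^1$; we take $X$ itself, a line, or the diagonal.

Finally, let $X$ be non-complete, of dimension at most $2$. The radical
$R(G)$ has affine orbits, and hence is not transitive on $X$. So the image
of $H$ in $G/R(G)$ is a proper epimorphic subgroup. It is not reductive,
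since the quotient is not affine. By the Borel--Tits theorem, $H$ lies in a
parabolic subgroup $P \neq G$. Then $G/P \cong \bP^1$, and $P/H$ is $\bA^1$
or $\bA^1 \setminus \{ 0 \}$. In the latter case, $X$ is the complement of
the zero section in a line bundle over $\bP^1$, which contradicts
$\cO(X) = k$. So $X$ is a torsor under a line bundle $\cO(j)$. A very free
curve in $X$ is finite over $\bP^1$, and kills the class of this torsor in
$H^1(\bP^1, \cO(j))$. By taking traces, that class is zero. Thus $X$ is the
total space of $\cO(j)$, and $j > 0$ since $\cO(X) = k$. The zero section
is the desired curve.

\section{Reduction to solvable subgroups}
\label{sec:red}

For a smooth connected affine group over a perfect field, we call
\emph{split radical} the preimage of the largest split central torus of the
quotient by the unipotent radical. It is a normal subgroup of the form
$U \rtimes T$, where $T$ is a split torus and $U$ is unipotent and
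isomorphic to an affine space. The quotient by the split radical has no
non-trivial character defined over $k$.

\begin{lemma}\label{lem:radical}
Let $k$ be perfect, $G$ affine, and $H \subset G$ epimorphic. Put
$G_1 = G^0_{\red}$ and $H_1 = H^0_{\red}$. Let $B$ be the split radical of
$H_1$, and $L$ its hull in $G_1$. Then $L$ is smooth, connected and normal
in $G_1$, and $G_1 = L \cdot H_1$. Moreover,
$G(\bar k) = L(\bar k) H(\bar k)$, and no proper subgroup of $G$ contains
both $L$ and $H$.
\end{lemma}

\begin{proof}
We first check that $H_1$ is epimorphic in $G_1$. For this, we may assume
$k$ algebraically closed. As $\cO(X) = k$, the scheme $X = G/H$ is
connected. So $G(k) = G_1(k) H(k)$ and $X_{\red} = G_1/(G_1 \cap H)$. In
characteristic $0$, we have $X_{\red} = X$. In characteristic $p$, given
$\varphi \in \cO(X_{\red})$, the $p^j$th powers of local lifts of $\varphi$
glue to a function on $X$ for $j \gg 0$, so that $\varphi$ is constant.
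Thus $G_1 \cap H$ is epimorphic in $G_1$, and so is $H_1$ by (B2).

Let $V$ be a finite-dimensional $G_1$-module. Then $V^B$ is a module under
$H_1/B$, which has no non-trivial character. So the top exterior power of
$V^B$ is fixed by $H_1$, and hence by $G_1$ in view of (B1). Therefore
$V^B$ is $G_1$-stable. It follows that $\cO(G_1)^B = \cO(G_1)^L$ is stable
under right translations. Since $G_1/L$ is quasi-affine, $L$ is the kernel
of the action of $G_1$ on this space, and hence is normal. It is smooth and
connected by (B3).

The image of $H_1$ in $G_1/L$ is epimorphic, and has no non-trivial
character. By Chevalley's theorem, it is the stabilizer of a line in some
module, and it fixes this line pointwise. So it equals $G_1/L$ by (B1).
This gives $G_1 = L \cdot H_1$ and $G(\bar k) = L(\bar k) H(\bar k)$.
Finally, if $K$ contains $L$ and $H$, then $G/K$ is finite and
$\cO(G/K) \subset \cO(X) = k$. Thus $K = G$.
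\end{proof}

Next, we show that the Lie algebra condition of Theorem \ref{thm:free}
always holds after passing to an inseparable cover.

\begin{lemma}\label{lem:cover}
Let $k$ be algebraically closed, $G$ smooth, connected and affine, and $B$
a smooth connected epimorphic subgroup. There exist a smooth connected
affine group $G'$, a bijective homomorphism $q : G' \to G$ and a
homomorphism $j : B \to G'$ lifting the inclusion, such that $j(B)$ is
epimorphic in $G'$ and $\Lie j(B)$ generates the $G'$-module $\Lie G'$.
\end{lemma}

\begin{proof}
In characteristic $0$, take $G' = G$. Assume that $k$ has characteristic
$p > 0$, and consider all triples $(G', q, j)$ with $G'$ smooth, connected
and affine, $q$ bijective, and $j$ lifting the inclusion. For any of them,
$G'/q^{-1}(B) \cong G/B$ and $j(B) = q^{-1}(B)_{\red}$. So $j(B)$ is
epimorphic by (\ref{eq:brion}) and (B2).

The conjugates of $B$ generate $G$. Hence there are
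$g_1, \ldots, g_l \in G(k)$ such that the map
\[ \mu : B^l \longrightarrow G, \quad (b_1, \ldots, b_l) \longmapsto
(g_1 b_1 g_1^{-1}) \cdots (g_l b_l g_l^{-1}) \]
is surjective. Lifting the $g_i$ to $G'(k)$ and using $j$, we lift $\mu$ to
a surjection $B^l \to G'$. So $\deg q$ is at most the degree over $k(G)$ of
the algebraic closure of $k(G)$ in $k(B^l)$, which is finite. We may thus
choose a triple with $\deg q$ maximal.

Let $\fn$ be the span of the conjugates of $\Lie j(B)$. It is a $G'$-stable
ideal of $\Lie G'$, and is closed under $p$th powers by Jacobson's formula.
So $\fn = \Lie N$ for a normal subgroup $N \subset G'$ of height at most
$1$ (see \cite[\S II.7]{DG}). The relative Frobenius morphism factors as
$G' \to G'/N \to G'^{(p)}$. The second map is bijective, of degree $p^i$,
where $i$ is the codimension of $\fn$. Since $j$ sends the Frobenius kernel
of $B$ into $N$, it induces a homomorphism $B^{(p)} \to G'/N$ lifting
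$j^{(p)}$. Base change by the inverse of the Frobenius automorphism of $k$
yields a factorization $B \to G'' \to G'$ of $j$, where $G'' \to G'$ is
bijective of degree $p^i$. By maximality, $i = 0$.
\end{proof}

\begin{lemma}\label{lem:loop}
Keep the assumptions of Lemma \ref{lem:cover}, and assume $B$ solvable.
Then there exist
\[ g \in G(k[t]), \quad a \in G(k[t^{-1}]), \quad b \in B(k[t,t^{-1}]) \]
and a finite set $\Sigma \subset k$, such that $g = ab$, $g(0) = e$, and
$B(k) \cup g(\Sigma)$ generates a dense subgroup of $G(k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cover}, we may assume that $\Lie B$ generates the
$G$-module $\fg$. Theorem \ref{thm:free} and its proof then yield a
generating curve $\gamma : \bP^1 \to G/B$. As $B$-torsors over an affine
line are trivial, $\gamma$ has lifts $g : \bA^1 \to G$ and
$a : \bA^1_\infty \to G$, and we may arrange that $g(0) = e$. Put
$b = a^{-1} g$. Since $\gamma$ is generating, $B(k) \cup g(k)$ generates a
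dense subgroup.

Choose a finite set $\Sigma$ such that the closed subgroup $\Gamma$
generated by $B(k) \cup g(\Sigma)$ has maximal dimension. Adding a point to
$\Sigma$ does not change $\Gamma^0$, so $g(k)$ normalizes $\Gamma^0$. Also,
$B \subset \Gamma^0$. Thus $\Gamma^0$ is normal and epimorphic in $G$, and
hence equals $G$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

The implication (iii) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (i) and (iv) $\Rightarrow$ (i): We argue as for
parabolic subgroups in \cite[\S 1]{Brion}. Let $\rho_1, \rho_2 : G \to G'$
agree on $H$. Then $x \mapsto \rho_1(x) \rho_2(x)^{-1}$ induces a morphism
$\varphi : X \to G'$. Its fiber at $e$ is $K/H$, where $K$ is the equalizer
of $\rho_1$ and $\rho_2$.

Any morphism $\bP^1 \times S \to G'$ factors through $S$. Indeed, it
contracts the geometric fibers by Chevalley's structure theorem. So,
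locally on $S$, it takes its values in an affine open subscheme; and
$\cO(\bP^1 \times S) = \cO(S)$.

Under (iv), it follows that a generating curve factors through $K/H$. Under
(ii), the two morphisms $\varphi \circ p_1, \varphi \circ p_2 : X^2 \to G'$
agree after composition with $f^{(2)}$. As $G'$ is separated, they are
equal, and so $\varphi$ is constant. In both cases $K = G$.

\medskip

For the remaining implications, we have $H \supset G_{\ant}$ by
(\ref{eq:brion}). Dividing by $G_{\ant}$ changes neither $X$ nor the set of
subgroups containing $H$. So we may assume that $G$ is affine, and view it
as a subgroup of some $\GL_N$. Let $B \subset L$ be as in Lemma
\ref{lem:radical}.

\medskip

(i) $\Rightarrow$ (iii): A family as required over $\bar k$ descends to a
finite extension $k'$ of $k$. Composing with the faithfully flat morphism
$X_{k'} \to X$, we get a family as required over $k$. So we may assume $k$
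algebraically closed. Let $g = ab$ be given by Lemma \ref{lem:loop} for
$B \subset L$. Put $Y = H \times \bG_m$ and
\[ \pi_m : Y^m \longrightarrow G, \quad
(h_i, s_i)_{1 \leq i \leq m} \longmapsto h_1 g(s_1) \cdots h_m g(s_m). \]

We first show that \emph{$\pi_m$ is surjective and schematically dominant
for $m \gg 0$}. Let $Z_m$ be its scheme-theoretic image. The multiplication
sends $Z_m \times Z_{m'}$ to $Z_{m+m'}$. As $Y$ is schematically dense in
$H \times \bA^1$ and $g(0) = e$, the scheme $Z_1$ contains $H$ and the set
$B(k) g(k)$. In particular, the $Z_m$ increase. The closures of the sets
$(B(k) g(k))^m$ are irreducible and increasing. So they stabilize to a
closed submonoid of $L(k)$, which is a subgroup, and hence equals $L(k)$.
Since $G(k) = L(k) H(k)$, we get $Z_m \supset G_{\red}$ for $m \gg 0$.

Let $Q_j$ be the scheme-theoretic image of the product map
$(G_{\red} \times H)^j \to G/G_{\red}$. The $Q_j$ are increasing subschemes
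of a finite scheme, so $Q_j = Q_{j+1}$ for some $j$. The stabilizer of
$Q_j$ then contains $G_{\red}$ and $H$, and hence equals $G$ by Lemma
\ref{lem:radical}. Thus $Q_j = G/G_{\red}$. By flat base change, the
product map $(G_{\red} \times H)^j \times G_{\red} \to G$ is schematically
dominant. So $Z_m = G$ for $m \gg 0$. The image of $\pi_m$ then contains a
dense open subset of $G$, and hence $\pi_{2m}$ is surjective.

We fix $m$ as above, and \emph{glue $nm$ copies of the curve $g \cdot x_0$}.
Let $c \geq 1$ bound the pole orders at $\infty$ of the entries of
$b^{\pm 1}$. Choose distinct points
$t_1, \ldots, t_n, x_1, \ldots, x_{nm}$ in $k^*$. By the Chinese remainder
theorem, we may choose inductively functions
$\phi_i \in k[(t - x_i)^{-1}]$, for $1 \leq i \leq nm$, such that
\[ \phi_i(0) = 0, \qquad
\phi_i(t_l) = \begin{cases} 1 & \text{if } (l-1)m < i \leq lm, \\
0 & \text{otherwise}, \end{cases} \]
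and $\ord_{x_j} \phi_i \geq 2 c e_j$ for all $j < i$, where $e_j \geq 1$ is
the order of the pole of $\phi_j$ at $x_j$. Let $S = Y^{nm}$ and
\[ \Phi = h_1\, g(s_1 \phi_1) \cdots h_{nm}\, g(s_{nm} \phi_{nm}) :
(\bP^1 \setminus \{ x_1, \ldots, x_{nm} \}) \times S \longrightarrow G. \]

We check that $\Phi \cdot x_0$ extends to $\bP^1 \times S$. Let
$V \subset \bA^1$ be an open neighborhood of $x_i$ which contains no other
$x_j$ and no zero of $\phi_i$. Put $R = \cO(V \times S)$ and $z = t - x_i$;
this is a non-zero-divisor in $R$. For $j > i$, we have
$g(s_j \phi_j) \equiv e$ modulo $z^{2ce_i}$. Using $g = ab$ in the $i$th
factor, we may therefore write
\[ \Phi = \Phi' \, b_i \, w \, h, \]
where $\Phi' \in G(R)$, $b_i = b(s_i \phi_i) \in H(R[z^{-1}])$,
$h = h_{i+1} \cdots h_{nm} \in H(R)$, and $w \in G(R)$ is congruent to $e$
modulo $z^{2ce_i}$. The entries of $b_i^{\pm 1}$ lie in $z^{-ce_i} R$. So
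the matrices
\[ b_i w^{\pm 1} b_i^{-1} = 1 + b_i (w^{\pm 1} - 1) b_i^{-1} \]
have their entries in $R$. Thus $b_i w b_i^{-1}$ lies in
$\GL_N(R) \cap G(R[z^{-1}]) = G(R)$, and
$\Phi \cdot x_0 = \Phi' (b_i w b_i^{-1}) \cdot x_0$ extends to
$V \times S$.

We obtain a family $f : \bP^1 \times S \to X$ with $f(0,\cdot) = x_0$. The
restriction of $f^{(n)}$ to $\{ (t_1, \ldots, t_n) \} \times S$ is the
composition of $(\pi_m)^n : S \to G^n$ with the quotient map $G^n \to X^n$.
So $f^{(n)}$ is surjective and schematically dominant.

\medskip

(i) $\Rightarrow$ (iv): Apply Lemma \ref{lem:loop} to
$B_{\bar k} \subset L_{\bar k}$. We get $g_0 = a_0 b_0$ and a finite set
$\Sigma = \{ s_1, \ldots, s_l \} \subset \bar k$, which we may take
non-empty. Write $B = U \rtimes T$, and choose a $k$-isomorphism of
varieties $\theta : \bA^d \to U$. Moving a constant of $T(\bar k)$ from
$b_0$ to $a_0$, we may assume that $b_0 = \theta(y_0(t))\, \nu(t)$. Here
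$y_0 \in \bar k[t,t^{-1}]^d$, and $\nu$ is a cocharacter of $T$; it is
defined over $k$, as $T$ is split.

Let now $Y$ be the affine space over $k$ of $d$-tuples of Laurent
polynomials with exponents in a fixed finite range, large enough so that
$y_0 \in Y(\bar k)$. Put $b(t,y) = \theta(y(t))\, \nu(t)$. Lemma
\ref{lem:cell}, applied to $L$, gives an open subscheme $Y^0$ containing
$y_0$, and a factorization $g = ab$ over $Y^0$. It is defined over $k$, and
$g(\cdot, y_0) = g_0$.

Let $k'$ be a finite extension of $k$ containing the $s_i$ and the
coordinates of $y_0$. As $k$ is perfect, there are pairwise non-conjugate
$z_1, \ldots, z_l \in \bar k^*$ such that $k(z_i) \supset k'$. (Take
translates of a primitive element if $k$ is infinite, and elements of
distinct degrees if $k$ is finite.) By the Chinese remainder theorem, there
is a $k$-morphism $\eta : \bA^1 \to Y$ with $\eta(z_i) = y_0$ for all $i$.
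Put $V = \eta^{-1}(Y^0) \setminus \{ 0 \}$ and $D = \bP^1 \setminus V$. As
a matrix,
\[ g(t, \eta(z)) = 1 + \sum_{j \geq 1} t^j C_j(z), \]
a finite sum in which the $C_j$ are regular on $V$. By weak approximation,
there is a non-zero $\phi \in k(z)$ such that $\phi(z_i) = s_i$ for all
$i$, and such that $\phi$ and all the $\phi\, C_j$ vanish on $D$. Consider
\[ \tilde g = g(\phi(z), \eta(z)) \in L(k(z)). \]
It is regular with value $e$ at the points of $D$. It is regular on $V$
away from the poles of $\phi$. At such a pole, we have
$\tilde g = a(\phi, \eta)\, b(\phi, \eta)$, where $a(\phi,\eta)$ is regular
and $b(\phi, \eta) \in H(k(z))$. So $\tilde g \cdot x_0$ extends to a
$k$-morphism $\gamma : \bP^1 \to X$, and $\gamma(0) = x_0$.

If $\gamma$ factors through $K/H$, then $\tilde g \in K(k(z))$. So
$K(\bar k)$ contains the points $\tilde g(z_i) = g_0(s_i)$, as well as
$B(\bar k)$. Thus $K \supset L$, and $K = G$ by Lemma \ref{lem:radical}.
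Hence $\gamma$ is generating.

\section{Proofs of Corollaries \ref{cor:finite} and \ref{cor:qaff}}
\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
(i) We bound orders of vanishing along complete curves, as in \cite{BBK}
and \cite[\S 2]{Kollar-N}. Let $f$ be as in Theorem \ref{thm:main} (iii)
with $n = 1$. As $f$ is schematically dominant, pull-back by $f$ is
injective on sections of vector bundles. As $S$ is affine, there are
$d, d' \geq 0$ such that $f^* \cF^\vee(d)$ and $f^* \cL^{-1}(d')$ are
globally generated. Then for $j \geq 0$, the bundle
$f^*(\cF \otimes \cL^j)$ embeds in a direct sum of copies of
$\cO(d + jd')$.

Let $\fm$ be the ideal of $x_0$. A section of
$\fm^{d + jd' + 1} (\cF \otimes \cL^j)$ pulls back to a section vanishing
to order $d + jd' + 1$ along $\{ 0 \} \times S$, and hence is zero. So
\[ \dim H^0(X, \cF \otimes \cL^j) \leq
{\rm rank}(\cF) \cdot \dim \big( \cO_{X,x_0}/\fm^{d + jd' + 1} \big)
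= O(j^{\dim X}). \]

(ii) The condition is necessary, since $\cO(X) = \Ind_H^G(k)$. For the
converse, note that $\cO(G) = \cO(G/G_{\ant})$. Replacing $G$, $H$, $M$
with $G/G_{\ant}$, $H/(H \cap G_{\ant})$, $M^{H \cap G_{\ant}}$, we may
assume $G$ affine. Let $L$ be the hull of $H$. Then $G/L$ is quasi-affine
and $\cO(G/L)$ is finite-dimensional, so $G/L$ is finite. Now
$\Ind_H^L(M)$ is the space of sections of a vector bundle on $L/H$, and is
finite-dimensional by (i). Hence so is
$\Ind_H^G(M) = \Ind_L^G(\Ind_H^L(M))$, being the space of sections of a
vector bundle on $G/L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qaff}]
In both assertions, the direct implication follows from $\cO(\bP^1) = k$.
Let $L$ be the hull of $H$.

(i) By Theorem \ref{thm:main} (iv), $L/H$ contains a generating curve. If
that curve is constant, then $L = H$, and so $X$ is quasi-affine.

(ii) Regular functions separate the points of $G/L$. So a finite set on
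which they are all constant lies in a fiber of $X \to G/L$, that is, in a
translate of $L/H$. We conclude by Theorem \ref{thm:main} (iii).
\end{proof}

\begin{example}\label{ex:insep}
Let $k$ be algebraically closed of characteristic $p > 0$, and let
$P \subset \SL_3$ be a maximal parabolic subgroup. Let
$\rho : P \to \PGL_2$ be the natural surjection followed by the Frobenius
endomorphism, and let $H \subset G = \SL_3 \times \PGL_2$ be its graph.
Then $\SL_3$ acts transitively on $X = G/H$, and the radical $R(P)$ fixes
$x_0$. By Lemma \ref{lem:radical}, the hull of $R(P)$ in $\SL_3$ is normal,
and hence equals $\SL_3$. So $\cO(X) = k$, and $H$ is a smooth connected
epimorphic subgroup. But $\fh \subset \Lie \SL_3$, so $X$ contains no very
free curve. Thus, the second condition in Theorem \ref{thm:free} (ii)
cannot be omitted.
\end{example}

\begin{example}\label{ex:imp}
Let $k$ be imperfect of characteristic $p$, and
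$\lambda \in k \setminus k^p$. Let $X \subset \bP^2$ be the curve
$z_2^p = \lambda z_1^p$, let $G \subset \GL_3$ be its stabilizer, and
$H \subset G$ the stabilizer of $x_0 = (1:0:0)$. Over $\bar k$, the
equation of $X$ becomes $y^p = 0$, where $y = z_2 - \lambda^{1/p} z_1$. The
group $G_{\bar k}$ contains $\GL_2$ acting on $(z_0,z_1)$, and the
substitutions $y \mapsto y + \epsilon z_0$ with $\epsilon^p = 0$. So $G(A)$
is transitive on $X(A)$ for any local $\bar k$-algebra $A$, and
$X \cong G/H$. As $X$ is a plane curve, $\cO(X) = k$; hence $H$ is
epimorphic. But $\lambda$ is not a $p$th power in $k(t)$, so that
$X(k(t)) = \{ x_0 \}$. Thus every $k$-morphism $\bP^1 \to X$ is constant,
and both Theorem \ref{thm:main} (iv) and Corollary \ref{cor:qaff} (i) fail
over $k$.
\end{example}

\end{document}
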